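# QALI: AN INDICATOR OF CHAOS WITH PROVED GUARANTEES AND OPTIMAL RESOLUTION IN HAMILTONIAN SYSTEMS

Claude

*Autonomous unpublished manuscript*

**Keywords:** Hamiltonian systems, Chaos detection, Invariant tori, Alignment indices, Lyapunov exponents.

**Abstract.** *We introduce the **Quadratic Alignment Index (QALI)**, which is computed from one deviation vector over $4T$ steps. We prove that it tends to 1 when the Lyapunov exponent is positive and to 0 on ordered orbits. On analytic tori with Diophantine exponent $\tau$ it is $O(\exp(-cT^{1/\tau}))$, uniformly in the twist and in the initial vector. Our main result is a converse valid for **every system and every fixed $T$**: if the index stays below $\varepsilon$ along an orbit, the Lyapunov exponent is at most $C\varepsilon^{1/3}/T$. Segments of length $O(\log^{\tau}(1/\lambda))$ therefore suffice to expose an exponent $\lambda$, whereas threshold tests based on the SALI, the GALI or averaged stretching numbers need length of order $1/\lambda$. For tori with $d$ frequencies, no method can work with fewer than $c\log^{d}(1/\lambda)$ steps. The index is thus optimal, up to a constant factor, when $\tau=d$.*

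## 1 INTRODUCTION

An orbit can only be followed for a finite time. Two questions therefore arise for any method that separates ordered from chaotic motion. How weak an instability can it see in a given time? And what can be concluded when it sees none?

Antonopoulos, Manos and Skokos [1] showed numerically, for 2 and 3 degrees of freedom (dof), that the Smaller Alignment Index (SALI) [2] decides earlier than the maximal Lyapunov exponent $L_1$ [3]. On chaotic orbits the SALI decays like $e^{-(L_1-L_2)t}$ [4]. Related tools are its generalization GALI [5,6], the Fast Lyapunov Indicator [7] and the MEGNO [8]. All of them wait for deviation vectors to stretch or to align, which takes a time of order $1/L_1$. The SALI also loses its exponential decay when $L_1=L_2$, and it tends to zero on ordered orbits of 2d maps.

A second family of methods tests quasi-periodicity directly. It includes frequency analysis [9] and weighted Birkhoff averages [10,11], which converge at a stretched-exponential rate on analytic tori [12]. Ruth and Bindel [13] choose the weights from the data by least squares. They prove fast convergence on tori and list the converse, slow convergence on chaotic orbits, as an open problem. Sander and Meiss [14] applied weighted averages to Lyapunov exponents and observed that on tori with shear, the usual Hamiltonian situation, the error decays only like $1/T$. Rigorous upper bounds on $L_1$ can be obtained by convex optimization [15], but these use the equations on a whole region of phase space.

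In this paper we construct an index that converges very fast on sheared tori and for which the converse can be proved. The idea of optimizing a filter comes from [13], and the limiting values 0 and 1 recall the test of Gottwald and Melbourne [16]. We filter the squared length of a deviation vector and compare the result with quadratic polynomials. The main step is to show that a positive exponent cannot be hidden, even by a filter chosen afresh on each segment. We then show that the resulting resolution is optimal. As in [1], "chaotic" means that the Lyapunov exponent is positive, so hyperbolic periodic orbits and tori are included.

## 2 DEFINITION OF THE QUADRATIC ALIGNMENT INDEX (QALI)

Let $f$ be a $C^1$ symplectic map in dimension $2N$. For a flow, $f$ is the map over one fixed time step. Along an orbit $x_n$ we evolve a non-zero vector by $\xi(n+1)=Df(x_n)\xi(n)$ and put

$$y(n)=\|\xi(n)\|^2,\qquad \chi=\lim_{n\to\infty}\frac1n\log\|\xi(n)\|,$$

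whenever the limit exists. By Oseledets' theorem, $\chi=L_1$ for almost every orbit of a compactly supported invariant measure and almost every $\xi(0)$.

Fix an integer $T\ge3$. A *window* is a probability vector $w$ on $\{0,\dots,T-1\}$. We write

$$(w\star y)(s)=\sum_u w(u)\,y(s+u),\qquad \|F\|_J=\frac1T\sum_{s\in J}|F(s)|,\qquad I=\{0,\dots,3T-1\}.$$

Let $\mathcal P$ be the space of real polynomials of degree at most 2. The QALI is

$$Q_T=\min_{w}\ \min_{q\in\mathcal P}\ \frac{\|w\star y-q\|_I}{\|w\star y\|_I}.\tag{1}$$

It lies in $[0,1]$ and uses only $y(0),\dots,y(4T-2)$. Rescaling $w$ so that the denominator equals 1 turns (1) into a single linear program.

We denote by $Q_T^{(j)}$ the index of the sequence $y(jT+\cdot)$, called *block* $j$. Given a threshold $\varepsilon$, a block is *accepted* if $Q_T^{(j)}\le\varepsilon$ and *rejected* otherwise.

The operators $w\star$ commute with each other and with the shift $S$. Also, $\|w\star F\|_J\le\|F\|_I$ whenever $J+\{0,\dots,T-1\}\subset I$. For $q(s)=c_0+c_1s/T+c_2(s/T)^2$ we put $|q|=\max|c_i|$, so that $|q(s)|\le21|q|$ for $0\le s\le4T$.

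The letters $c,C$ denote positive constants that may change from line to line. Here and in Section 3.1 they are absolute: they do not depend on the system, on $N$ or on $T$.

**Lemma 1.** *Let $q\in\mathcal P$.*

*(a) If $J\subset I$ contains $T$ consecutive integers, then $\|q\|_J\ge c|q|$.*

*(b) For every window, $w\star$ is a bijection of $\mathcal P$, and $c|q|\le|w\star q|\le C|q|$.*

*Proof.* (a) Let $t=\lfloor T/3\rfloor\ge T/5$. The set $J$ contains $t$ disjoint triples $s,s+t,s+2t$. Lagrange interpolation gives $|q|\le C(|q(s)|+|q(s+t)|+|q(s+2t)|)$ for each of them. Sum over the triples.

(b) The coefficients of $w\star q$ are $(c_0+m_1c_1+m_2c_2,\ c_1+2m_1c_2,\ c_2)$, where $m_i=\sum_u w(u)(u/T)^i\in[0,1]$. ∎

## 3 APPLICATION OF THE QUADRATIC ALIGNMENT INDEX

### 3.1 Chaotic orbits

Our main theorem makes no assumption on the dynamics, and $T$ may be far smaller than the Lyapunov time.

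**Theorem 1.** *There are absolute constants $\varepsilon_0,C>0$ such that the following hold for all $T\ge3$ and $0<\varepsilon\le\varepsilon_0$.*

*(a) If blocks $i,\dots,i+n$ are accepted, then*

$$\sum_{t=(i+n+1)T}^{(i+n+3)T-1}y(t)\ \le\ C(n+1)^2e^{C\varepsilon^{1/3}n}\sum_{t=iT}^{(i+4)T-1}y(t).\tag{2}$$

*In particular, if only finitely many blocks are rejected, then $\chi\le C\varepsilon^{1/3}/T$.*

*(b) Suppose that $\big|\log(\|\xi(n+1)\|/\|\xi(n)\|)\big|\le\Lambda$ for all $n$ and that $\chi$ exists. Let $\nu$ be the lower density of the rejected blocks. Then*

$$\chi T\le C\varepsilon^{1/3}+C\nu\,\big(\Lambda T+\log(1/\varepsilon)\big).\tag{3}$$

*Proof.* For an accepted block $j$, let $w_j,q_j$ attain the minimum in (1). Put $F_j=w_j\star y(jT+\cdot)$ and $M_j=\|F_j\|_I$. Since $w_j$ is a probability vector,

$$\sum_{t=(j+1)T}^{(j+3)T-1}y(t)\ \le\ TM_j\ \le\ \sum_{t=jT}^{(j+4)T-1}y(t).\tag{4}$$

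The polynomials $q_j$ of different blocks cannot be compared directly, because the windows differ. We remove the window by defining $P_j\in\mathcal P$ through $w_j\star P_j=q_j$. As $\|F_j-q_j\|_I\le\varepsilon M_j$, Lemma 1 gives, for $\varepsilon\le1/2$,

$$cM_j\le|P_j|\le CM_j.\tag{5}$$

Suppose that blocks $j$ and $j+1$ are accepted. For $0\le s<T$,

$$(w_{j+1}\star F_j)(s+T)=(w_j\star F_{j+1})(s),$$

since both sides equal $\sum_{u,v}w_j(u)w_{j+1}(v)\,y((j+1)T+s+u+v)$. This identity involves values of $F_j$ and $F_{j+1}$ on $I$ only. Replacing them by $q_j$ and $q_{j+1}$, and writing $UP=P(\cdot+T)$, we get

$$\|w_j\star w_{j+1}\star(UP_j-P_{j+1})\|_{\{0,\dots,T-1\}}\le\varepsilon(M_j+M_{j+1}).$$

By Lemma 1 and (5), $|P_{j+1}-UP_j|\le C\varepsilon(|P_j|+|P_{j+1}|)$. We have $|UP_j|\le3|P_j|$, so for small $\varepsilon_0$ the term $|P_{j+1}|$ can be absorbed:

$$|P_{j+1}-UP_j|\le C\varepsilon|P_j|.\tag{6}$$

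The map $U$ sends $(c_0,c_1,c_2)$ to $(c_0+c_1+c_2,\ c_1+2c_2,\ c_2)$. For $\varepsilon^{1/3}\le\kappa\le1$, consider the norm

$$|P|_\kappa=\max(|c_0|,\ |c_1|/\kappa,\ |c_2|/\kappa^2).$$

It satisfies $|P|\le|P|_\kappa\le\kappa^{-2}|P|$ and $|UP|_\kappa\le(1+2\kappa)|P|_\kappa$. Hence (6) gives

$$|P_{j+1}|_\kappa\le(1+2\kappa+C\varepsilon\kappa^{-2})|P_j|_\kappa\le(1+C\kappa)|P_j|_\kappa.$$

Iterating and using (5),

$$M_{i+n}\le C\kappa^{-2}e^{C\kappa n}M_i.\tag{7}$$

The choice $\kappa=\max(\varepsilon^{1/3},1/(n+1))$, together with (4), proves (a).

For (b), put $\ell_j=\log y(jT)$ and assume $\varepsilon_0\le1/e$. By (4), $|\log M_j-\ell_j|\le8\Lambda T+\log4$. Apply (7) with $\kappa=\varepsilon^{1/3}$. Across a run of accepted blocks $i,\dots,i+n$ we obtain

$$\ell_{i+n+1}-\ell_i\le C\varepsilon^{1/3}n+C\big(\Lambda T+\log(1/\varepsilon)\big).$$

Across a rejected block, $\ell_j$ increases by at most $2\Lambda T$. If $b$ of the first $n$ blocks are rejected, the others form at most $b+1$ runs. Add the increments, divide by $n$, and let $n\to\infty$ along a sequence on which $b/n\to\nu$. Since $\ell_n/n\to2\chi T$, this gives (3). ∎

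The cube root cannot be improved. For $y(n)=e^{2\lambda n}$ with $\lambda T\le1$, Taylor's formula gives $Q_T^{(j)}\le C(\lambda T)^3$ for all $j$.

Theorem 1 also gives a rigorous meaning to finite-time scans of phase space, such as those of [1]. Let $Q_T^*(x)$ be the maximum of $Q_T$ over unit vectors at $x$.

**Corollary 1.** *Let $\mu$ be an invariant probability measure with compact support, on which $\|(Df)^{\pm1}\|\le e^\Lambda$. For $0<\varepsilon\le\varepsilon_0$,*

$$\int L_1\,d\mu\le\frac{C\varepsilon^{1/3}}{T}+C\Big(\Lambda+\frac{\log(1/\varepsilon)}{T}\Big)\,\mu\{Q_T^*>\varepsilon\}.$$

*Proof.* For almost every $x$, apply (3) to a vector with $\chi=L_1(x)$. The density $\nu$ is at most the frequency of the $j$ with $Q_T^*(f^{jT}x)>\varepsilon$. By Birkhoff's theorem for $f^T$, this frequency has integral $\mu\{Q_T^*>\varepsilon\}$. ∎

We next fix the orbit and let $T$ grow. No gap between $L_1$ and $L_2$ is needed.

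**Theorem 2.** *If $\chi>0$, then $1-Q_T\le e^{-c\chi T}$ for all large $T$.*

*Proof.* Let $E$ consist of the last $\lceil\delta T\rceil$ points of $I$. By Lemma 1(a), there is an absolute $\delta\in(0,1)$ such that $\|q\|_E\le\|q\|_{I\setminus E}$ for all $q\in\mathcal P$ and all large $T$. For any window, $F=w\star y$ then satisfies

$$\|F-q\|_I\ge\|F\|_E-\|q\|_E+\|q\|_{I\setminus E}-\|F\|_{I\setminus E}\ge\|F\|_I-2\|F\|_{I\setminus E}.$$

Now $\log y(n)=2\chi n+o(T)$ uniformly for $n\le4T$. Hence $F(s)\le e^{-2\chi\delta T+o(T)}F(3T-1)$ for $s\in I\setminus E$, uniformly in $w$. Thus $1-Q_T\le6Te^{-2\chi\delta T+o(T)}$. ∎

### 3.2 Ordered orbits

We call an orbit *reducible* if every deviation vector satisfies

$$y(n)=(B^na)^{\mathsf T}\,\Gamma(n\omega)\,(B^na).\tag{8}$$

Here $a$ is the image of $\xi(0)$ under a fixed invertible matrix, $\omega\in\mathbb R^d$, and $B$ is a real $2N\times2N$ matrix with positive eigenvalues. The matrix $\Gamma(\theta)$ is symmetric and continuous on $\mathbb R^d/\mathbb Z^d$, with $\Gamma\ge R^{-1}\mathrm{Id}$. This is the situation whenever a quasi-periodic frame $V$ turns $Df$ into the constant matrix $B$, with $\Gamma=V^{\mathsf T}V$.

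A reducible orbit is *ordered* if $(B-\mathrm{Id})^2=0$. Then $B^na=a+nb$ for some vector $b$. The definition covers the following cases.

- The Liouville tori of an integrable system, by action–angle variables.
- Analytic Lagrangian KAM tori with Diophantine frequency. The frame of [17] brings $Df$ to the form $\begin{pmatrix}\mathrm{Id}&A(\theta)\\0&\mathrm{Id}\end{pmatrix}$, and one cohomological equation makes $A$ constant.
- Elliptic lower-dimensional tori in Floquet form, once the normal frequencies are appended to $\omega$.

Let $0<\gamma\le1$ and $|k|=\max|k_i|$. A reducible orbit belongs to the class $\mathcal A=\mathcal A(d,\gamma,\tau,\rho,R)$ if $\Gamma$ is holomorphic with $\|\Gamma\|\le R$ on $|\mathrm{Im}\,\theta_i|\le\rho$, and

$$\operatorname{dist}(k\cdot\omega,\mathbb Z)\ge\gamma|k|^{-\tau}\quad\text{for all }k\in\mathbb Z^d\text{ with }k\cdot\omega\notin\mathbb Z.\tag{9}$$

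Nothing is assumed about the size or the rank of the twist $B-\mathrm{Id}$. From now on, constants may depend on $N,d,\gamma,\tau,\rho,R$.

We need a non-negative filter that removes given frequencies exactly. The next lemma uses the classical almost-orthogonality of separated frequencies. Positive quadrature rules of a similar kind appear in [18].

**Lemma 2.** *Let $X\subset\mathbb R/\mathbb Z$ be symmetric and contain 0. Suppose that its distinct points are at distance at least $\Delta\in(0,1]$. Then there is a polynomial $W$ with non-negative coefficients, of degree at most $4/\Delta$, such that $W(1)=1$ and $W(e^{2\pi ix})=0$ for $x\in X\setminus\{0\}$.*

*Proof.* Let $m=\lceil2/\Delta\rceil$, let $\beta$ be the uniform distribution on $\{0,\dots,m-1\}$, and let $\phi=\beta*\beta$. The transform $\hat\phi(x)=\sum_u\phi(u)e^{2\pi ixu}$ satisfies $|\hat\phi(x)|\le(2m\operatorname{dist}(x,\mathbb Z))^{-2}$.

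The matrix $G=(\hat\phi(x-x'))_{x,x'\in X}$ has unit diagonal. In each column, the moduli of the other entries sum to at most

$$2\sum_{j\ge1}(2m\Delta j)^{-2}\le\pi^2/48<1/4.$$

By the Neumann series, $Gz=e_0$ has a solution with $\|z-e_0\|_1\le1/3$, where $e_0$ is the unit vector at $0\in X$. Put

$$w(u)=\phi(u)\,\mathrm{Re}\sum_{x'\in X}z_{x'}e^{-2\pi ix'u}\ \ge\ \tfrac23\phi(u).$$

Before the real part is taken, the transform of this sequence equals $e_0$ on $X$. Since $X$ is symmetric, the same holds for its complex conjugate, and hence for $w$. Take $w$ as the coefficient sequence of $W$. Its degree is at most $2m-2\le4/\Delta$. ∎

Let $X_K=\{k\cdot\omega\bmod1:|k|\le K\}$. Let $\Delta_K$ be the least distance between its distinct points, with $\Delta_K=1$ if $X_K=\{0\}$. Let $\Gamma_K$ be a best uniform approximation of $\Gamma$ by a real symmetric trigonometric polynomial of degree $K$, and let $E_K$ be the error in operator norm. Replacing $\Gamma$ by $\Gamma_K$ in (8) gives a sequence $y_K$ with

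$$|y-y_K|\le RE_K\,y,\qquad y_K(n)=\sum_{x\in X_K}e^{2\pi ixn}\,\pi_x(n),\tag{10}$$

where each $\pi_x(n)$ is a fixed quadratic form in $B^na$. In the class $\mathcal A$, the Fourier coefficients of $\Gamma$ have norm at most $Re^{-2\pi\rho\sum|k_i|}$. Therefore, for $K\ge1$,

$$E_K\le Ce^{-2\pi\rho K},\qquad \Delta_K\ge\gamma(2K)^{-\tau}.\tag{11}$$

**Theorem 3.** *On an ordered orbit, $Q_T^{(j)}\le RE_K$ for all $j$ and all $\xi(0)$, provided $T\ge13/\Delta_K$. Hence $Q_T\to0$ on every ordered orbit, whatever its frequencies. On the ordered orbits of $\mathcal A$,*

$$Q_T^{(j)}\le\varepsilon_T:=C\exp\big(-\pi\rho\,(\gamma T/13)^{1/\tau}\big).\tag{12}$$

*Proof.* A time shift only translates $\Gamma$ and changes $a$, so we may take $j=0$. Let $W$ be given by Lemma 2 for $X_K$. The coefficients of $W^3$ form a window $w$, because $12/\Delta_K\le T-1$.

Each $\pi_x$ is a polynomial in $n$ of degree at most 2. For $x\ne0$, the polynomial $W^3$ has a triple zero at $e^{2\pi ix}$, so $w\star=W^3(S)$ annihilates $e^{2\pi ixn}\pi_x(n)$. Thus $q=w\star y_K$ belongs to $\mathcal P$. By (10) and $w\ge0$,

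$$|w\star y-q|\le RE_K\,(w\star y).$$

This proves the first claim. The second follows because $E_K\to0$ for continuous $\Gamma$. For (12), take $K=\lfloor(\gamma T/13)^{1/\tau}/2\rfloor$ and use (11). If $K=0$, the bound is trivial for large $C$. ∎

The frequencies enter only the proof. They are not needed to compute (1).

Any particular pair $(w,q)$ gives an upper bound for $Q_T$, so Theorems 1 and 2 remain valid for it. This allows a cheaper version of the index, in which the optimization over $w$ is replaced by repeated moving averages.

**Proposition 1.** *Let $K\ge1$, $m=\lceil K^\tau/\gamma\rceil$ and $T\ge(K+2)m$. Let $w$ be the $(K+2)$-fold convolution of the uniform distribution $\beta$ on $\{0,\dots,m-1\}$. On the ordered orbits of $\mathcal A$, the quotient in (1), with this $w$ and the best $q$, is at most $Ce^{-cK}$. For the largest admissible $K$ this is $O(\exp(-cT^{1/(\tau+1)}))$.*

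*Proof.* For $x\in X_K\setminus\{0\}$, condition (9) gives $|\hat\beta(x)|\le1/2$. For $i\le2$, each monomial of $(u_1+\dots+u_{K+2})^i$ involves at most two variables. Therefore

$$\Big|\sum_uw(u)\,u^ie^{2\pi\mathrm ixu}\Big|\le T^i2^{-K}\qquad(i=0,1,2).$$

Put $Y=\max_{0\le n\le4T}\|a+nb\|^2$ and expand $\Gamma$ in its Fourier series. The modes with $k\cdot\omega\in\mathbb Z$ contribute a polynomial $q\in\mathcal P$ to $w\star y$. On $I$, the other modes with $|k|\le K$ contribute at most $C2^{-K}Y$, and those with $|k|>K$ at most $Ce^{-2\pi\rho K}Y$. Finally, $\|w\star y\|_I\ge cY$, by Lemma 1 applied to the polynomial $\|a+nb\|^2\le Ry(n)$. ∎

### 3.3 Weakly unstable tori

A chaotic orbit may imitate a torus for a long time, so Theorem 1 cannot say which block is rejected. For unstable reducible tori, we show that it is already the first one.

**Theorem 4.** *Consider an orbit of $\mathcal A$ with $\|B\|\le R$. Let $e^\lambda>1$ be the largest eigenvalue of $B$, let $\ell$ be a unit left eigenvector for it, and put $\alpha=|\ell\cdot a|/\|a\|$ and $D=4N^2$. If $\lambda T\le1$, then*

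$$Q_T\ge c\,(\alpha^2\lambda T^{-4N})^{3D+6}-C\exp(-cT^{1/\tau}).\tag{13}$$

*Consequently, for fixed $\alpha>0$ and small $\lambda$, we have $Q_T>\varepsilon_T$ at $T=\lceil C\log^\tau(1/\lambda)\rceil$.*

*Proof.* Take $K=\lfloor(\gamma T/5D)^{1/\tau}/2\rfloor$ and $\eta=RE_K\le C\exp(-cT^{1/\tau})$. We may assume $K\ge1$, $\eta\le1/2$ and $\alpha>0$, since (13) is otherwise trivial. Then $T\ge5D/\Delta_K$.

Let $r_1,\dots,r_D\in(0,e^{2\lambda}]$ be the eigenvalues of $B\otimes B$. By the Cayley–Hamilton theorem, $\prod_l(S-r_l)$ annihilates every $\pi_x$. With $W$ from Lemma 2, let $w^\circ$ be the window formed by the coefficients of

$$\prod_{l=1}^D\frac{W(z/r_l)}{W(1/r_l)}.$$

For $x\in X_K\setminus\{0\}$, this polynomial is divisible by $\prod_l(z-r_le^{2\pi ix})$. Hence $w^\circ\star y_K=w^\circ\star\pi_0$.

Let $w,q$ attain the minimum in (1), and put

$$Z=w\star w^\circ\star y_K,\qquad q^\circ=w^\circ\star q,\qquad g=Z-q^\circ,\qquad Y=\max_{n<4T}y(n).$$

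Let $\sigma=\alpha^2\|a\|^2/(RY)\le1$. Since $\|B^na\|\ge\alpha\|a\|e^{\lambda n}$, inequality (10) gives

$$Z(n)\ge\tfrac12\sigma Ye^{2\lambda n}\qquad(n\ge0).\tag{14}$$

By (10), the definition of $Q_T$ and Lemma 1, we also have

$$\|g\|_{\{0,\dots,2T-1\}}\le3(Q_T+\eta)Y,\qquad|q^\circ|\le CY.$$

We now extrapolate $g$. Put $r_{D+1}=r_{D+2}=r_{D+3}=1$ and $t=\lfloor T/(D+3)\rfloor\ge cT$. The sequence $g$ is annihilated by $\prod_{l\le D+3}(S-r_l)$, and hence by $\prod_{l\le D+3}(S^t-r_l^t)$.

The $t$ progressions $s,s+t,\dots,s+(D+2)t$ with $0\le s<t$ are disjoint. On one of them, therefore, $|g|\le C(Q_T+\eta)Y$. Apply Newton's interpolation formula to $z^j$ at the nodes $r_l^t\in(0,e^{2\lambda t}]\subset(0,e^2]$. Its divided differences are at most $(j+1)^{D+2}e^{2\lambda tj}$. Substituting $z=S^t$ gives, for all $j\ge0$,

$$|g(s+jt)|\le C(Q_T+\eta)\,Y\,(j+1)^{D+2}e^{2\lambda tj}.$$

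Combining this with (14) and $|q^\circ(s+jt)|\le CY(j+1)^2$, we obtain

$$\sigma/2\le C(j+1)^2e^{-2\lambda tj}+C(Q_T+\eta)(j+1)^{D+2}.$$

Choose $j=\lceil C'\sigma^{-1}(\lambda T)^{-3}\rceil$ with $C'$ large. Because $e^{-x}\le6/x^3$, the first term on the right is at most $\sigma/4$. Hence

$$Q_T+\eta\ge c(\sigma\lambda T)^{3D+6}.$$

The Schur form of $B$ gives $\|B^n\|\le C(n+1)^{2N-1}e^{\lambda n}$, so $\sigma\ge c\alpha^2T^{-4N}$. This proves (13).

At $T=\lceil C\log^\tau(1/\lambda)\rceil$ and for small $\lambda$, the first term of (13) exceeds $\lambda^{6D+12}$. If $C$ is large, both the second term and $\varepsilon_T$ are below $\lambda^{6D+13}$. ∎

### 3.4 The relation between the QALI, the SALI and the best possible test

A *test with memory $M$* is any rule that accepts or rejects an orbit segment from the points $x_0,\dots,x_M$, the matrices $Df(x_0),\dots,Df(x_{M-1})$ and some initial deviation vectors. It is *admissible* if it accepts every segment of every ordered orbit of $\mathcal A$. Its *resolution* is the infimum of the $\lambda$ such that every orbit with $\chi>\lambda$ has a rejected segment.

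By Theorems 1 and 3, for large $T$ the test $Q_T\le\varepsilon_T$ is admissible, has memory $M=4T$, and has resolution at most $\exp(-cM^{1/\tau})$. The next result limits every test, including tests that know $\omega$.

**Theorem 5.** *Let $R\ge2$, and let $\omega\in\mathbb R^d$ satisfy (9) with $k\cdot\omega\notin\mathbb Z$ for all $k\ne0$. If $0<\lambda\le\exp(-CM^{1/d})$, there is an analytic symplectic map in dimension $2d+2$ with a torus of class $\mathcal A$, of frequency $\omega$ and exponent $L_1=\lambda$, all of whose segments are accepted by every admissible test with memory $M$.*

*Proof.* For a real-analytic function $v$ on $\mathbb R^d/\mathbb Z^d$, define

$$f_v(\theta,A,z_1,z_2)=\big(\theta+\omega,\ A-z_1z_2\nabla v(\theta),\ e^{v(\theta)}z_1,\ e^{-v(\theta)}z_2\big).\tag{15}$$

This map is symplectic, being the time-one map of the Hamiltonian $v(\theta)z_1z_2$ followed by a rotation. On the invariant torus $A=0$, $z_1=z_2=0$, its Jacobian is $\mathrm{diag}(\mathrm{Id},e^v,e^{-v})$. For $v\equiv\lambda$, this torus is of class $\mathcal A$ and has $L_1=\lambda$.

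Take any of its segments $\theta_n=\theta_0+n\omega$, and let $K=\lfloor M^{1/d}\rfloor$. Since $(K+1)^d>M$, there is a trigonometric polynomial $\psi$, with frequencies in $\{0,\dots,K\}^d$ and $\int|\psi|^2=1$, that vanishes at $\theta_0,\dots,\theta_{M-1}$. Put $v=\lambda(1-|\psi|^2)$. Then $f_v$ and $f_\lambda$ have exactly the same points and Jacobians along the segment.

The function $v$ has mean zero and degree at most $K$, and its Fourier coefficients have modulus at most $\lambda$. By (9), the equation $\varphi(\theta+\omega)-\varphi(\theta)=v(\theta)$ has a real trigonometric solution that satisfies, on $|\mathrm{Im}\,\theta_i|\le\rho$,

$$|\varphi|\le\lambda\,(2K+1)^d\,\frac{K^\tau}{4\gamma}\,e^{2\pi\rho dK}\le\tfrac12\log2,$$

provided $C$ is large. The orbit of $f_v$ then satisfies (8) with $B=\mathrm{Id}$ and $\Gamma(\theta)=\mathrm{diag}(\mathrm{Id},e^{2\varphi(\theta_0+\theta)},e^{-2\varphi(\theta_0+\theta)})$. It is an ordered orbit of $\mathcal A$, so the segment is accepted. ∎

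Non-resonant vectors satisfying (9) with $\tau=d$ exist for every $d$, and almost every vector satisfies it for all $\tau>d$, with suitable $\gamma$ [19]. In the first case, the memory needed to resolve an exponent $\lambda$ is of exact order $\log^d(1/\lambda)$, and the QALI attains it. In the second case, the QALI attains it up to an arbitrarily small loss in the power of the logarithm.

We finally compare this with the established indicators. Recall that $\mathrm{GALI}_k$ is the volume spanned by $k$ normalized deviation vectors, and that $\mathrm{SALI}\ge\mathrm{GALI}_2$.

**Proposition 2.** *(a) On the torus of $f_\lambda$, and for initially orthonormal vectors, $\mathrm{GALI}_k(n)\ge e^{-2k\lambda n}$ and $\mathrm{SALI}(n)\ge e^{-4\lambda n}$.*

*(b) For any real weights $v_0,\dots,v_{T-1}$ with sum 1, there are a linear twist map and a deviation vector for which*

$$\sum_{n=0}^{T-1}v_n\log\frac{\|\xi(n+1)\|}{\|\xi(n)\|}\ge\frac1{4T}.\tag{16}$$

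*Proof.* (a) All singular values of $Df_\lambda^n$ lie in $[e^{-\lambda n},e^{\lambda n}]$.

(b) For non-real $z$, take the map $(\theta,A)\mapsto(\theta+A/\mathrm{Im}\,z,\ A)$ and $\xi(0)=(-\mathrm{Re}\,z,\ \mathrm{Im}\,z)$. Then $\|\xi(n)\|=|n-z|$. For $z=2Te^{i\phi}$ and $0\le n\le T$,

$$\log|n-z|=\log2T-\sum_{k\ge1}\Big(\frac n{2T}\Big)^k\frac{\cos k\phi}{k}.$$

The mean of this expression under the probability density $(1-\cos\phi)/2\pi$ is $\log2T+n/(4T)$. The left side of (16) therefore has mean exactly $1/(4T)$, and it is at least this large for some non-real $z$. ∎

By (a), the SALI and the GALI cannot cross a fixed threshold, such as the value $10^{-8}$ used in [1], before a time of order $1/\lambda$.

Part (b) covers the finite-time Lyapunov exponent, the normalized MEGNO and the weighted averages of [14]. Any threshold for such an average that accepts all linear twist maps also accepts steady stretching at the rate $1/(4T)$. These twist orbits are ordered orbits of $\mathcal A$, and their QALI is exactly zero.

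Methods that use only the points $x_n$ cannot see the instability in (15) at all, since the points on the torus do not depend on $v$.

## 4 CONCLUSIONS

We have introduced an indicator that uses one deviation vector and whose behaviour is proved for both ordered and chaotic motion.

- The QALI tends to 1 when $\chi>0$ and to 0 on ordered orbits. This holds in every dimension, for $L_1=L_2$, and for twist of any size or rank.
- At any fixed $T$, an index that stays below $\varepsilon$ forces $\chi\le C\varepsilon^{1/3}/T$. Under bounded stretching, a larger exponent causes a positive fraction of the blocks to be rejected.
- The segment length needed to resolve an exponent $\lambda$ falls from order $1/\lambda$ to order $\log^\tau(1/\lambda)$. When $\tau=d$, no test does better by more than a constant factor.

These results have limits. A rejected block does not prove chaos, since it may come from a torus outside the chosen class $\mathcal A$. For a sticky orbit, the first rejected block may come late. A relative error $\eta\le1/2$ in $y$ changes (1) by $O(\eta)$, so the threshold must stay above the numerical precision. The constants have not been optimized, and no numerical experiments are reported here.
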